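\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[thm]{\textbf{Remarks}}
\newcommand{\R}{\mathbb{R}^{n}}
\newcommand{\D}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Bounded incompressible flows of variable density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 76B03, 76D03}
\keywords{density-dependent Euler and Navier-Stokes equations, non-decaying data, Dini condition, non-existence}

\begin{abstract}
We find the exact decay rate of the density fluctuation for which the density-dependent Euler and Navier-Stokes equations in $\R$, $n\geq2$, are solvable for every smooth bounded initial velocity. Under a Dini condition at infinity there is a unique solution, which is global for viscous plane flows. Without it, bounded solutions need not exist on any time interval.
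\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem for an incompressible fluid of variable density in $\R$, $n\geq2$, with viscosity $\nu\geq0$:
\begin{equation*}
\begin{aligned}
\partial_t\rho+u\cdot\nabla\rho&=0&&\text{in }\R\times(0,T),\\
\rho(\partial_tu+u\cdot\nabla u)-\nu\Delta u+\nabla p&=0&&\text{in }\R\times(0,T),\\
\D u&=0&&\text{in }\R\times(0,T),\\
(\rho,u)&=(\rho_0,u_0)&&\text{on }\R\times\{t=0\}.
\end{aligned}\tag{1.1}
\end{equation*}
For constant density, every smooth bounded $u_0$ generates a bounded solution, and no decay is needed. For variable density, the existence theorems known to us require integrability or periodicity of $u_0$ in order to control the pressure. We show that this requirement cannot simply be dropped, and we determine the decay of $\rho_0-1$ that can replace it.

Let $C_b^\infty=\bigcap_kW^{k,\infty}(\R)$. By a \emph{datum} we mean a pair $\rho_0,u_0\in C_b^\infty$ with $\inf\rho_0>0$ and $\D u_0=0$. A solution of (1.1) is \emph{regular} on $[0,T]$ if $\rho$, $1/\rho$, $u$ and $\nabla p$ belong to $L^\infty(0,T;W^{k,\infty})$ for all $k$ and
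\begin{equation*}
\lim_{s\to\infty}e^{s\Delta}\nabla p=0\quad\text{pointwise in }\R\tag{1.2}
\end{equation*}
for a.e. $t$. For non-existence we use a wider class, with no condition on the pressure. A \emph{bounded weak solution} is a pair $\rho,u\in L^\infty(\R\times(0,T))$ with $\nabla u\in L^1_{\rm loc}(\R\times[0,T])$ and $\D u=0$ such that
\begin{align*}
\int_0^T\!\!\int\rho(\partial_t\phi+u\cdot\nabla\phi)\dd x\dd t&=-\int\rho_0\phi(\cdot,0)\dd x,\\
\int_0^T\!\!\int\big(\rho u\cdot\partial_t\varphi+\rho u\otimes u:\nabla\varphi+\nu u\cdot\Delta\varphi\big)\dd x\dd t&=-\int\rho_0u_0\cdot\varphi(\cdot,0)\dd x
\end{align*}
for all $\phi,\varphi\in C_c^\infty(\R\times[0,T))$ with $\D\varphi=0$. When $\nu=0$, we also require that $\nabla u$ be bounded. Regular solutions are bounded weak solutions. We prove the following dichotomy.

\begin{thm}
Let $n\geq2$ and $\nu\geq0$. Let $\omega:[0,\infty)\to(0,\infty)$ be non-increasing, and consider data satisfying
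\begin{equation*}
|\rho_0(x)-1|+|\nabla\rho_0(x)|\leq\omega(|x|).\tag{1.3}
\end{equation*}
(i) Assume that
\begin{equation*}
\int_1^\infty\frac{\omega(r)}{r}\dd r<\infty.\tag{1.4}
\end{equation*}
Then every such datum has a unique regular solution on some interval $[0,T]$, $T>0$.

\noindent
(ii) If (1.4) holds, $n=2$ and $\nu>0$, then this solution exists for every $T>0$.

\noindent
(iii) If (1.4) fails, then there is a datum satisfying (1.3) that has no bounded weak solution for any $T>0$. It does not depend on $\nu$, its velocity is periodic, and it can be taken arbitrarily close to $(1,0)$ in $C_b^\infty$.
\end{thm}

\begin{rems}
(i) (Large data) No smallness is assumed in (i) and (ii), since $\omega$ may be multiplied by any constant. Nothing is assumed about the behavior of $u_0$ at infinity. For $\omega(r)=C(\log(2+r))^{-\beta}$, the threshold is $\beta>1$.

\noindent
(ii) (Non-decaying densities) We prove (i) under the averaged condition (3.1), which is weaker than (1.3)--(1.4). It allows, for example, any density equal to $1$ outside an infinite slab. We prove (ii) under (3.1) and $\rho_0\to1$ as $|x|\to\infty$. Both hypotheses hold if $\rho_0-1\in W^{1,q}$ for some $q<\infty$.

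\noindent
(iii) (Normalization of the pressure) The condition (1.2) holds if $p=o(|x|)$ or $\nabla p\in L^2$. Some condition is needed for uniqueness even when $\rho\equiv1$, because of the solutions $u=c(t)$, $p=-c'(t)\cdot x$; see \cite{JK}.

\noindent
(iv) (The obstruction) The total momentum of a large region responds only to the pressure gradient, up to boundary terms. The part of it carried by the fluctuation, namely the local mean $m$ of $(\rho-1)u$, is changed by the motion at unit scale. The mean velocity therefore changes by about $-\mathbb{P}(m(t)-m(0))$, where $\mathbb{P}$ is the Helmholtz projection, and $\mathbb{P}$ is unbounded on $L^\infty$. The same unboundedness appears for the Coriolis force \cite{GIMM} and, at high frequencies, in \cite{EM}.
\end{rems}

For constant density, the Navier-Stokes equations with bounded data are locally solvable \cite{GIM}, and globally solvable in the plane \cite{GMS}, \cite{ST}. Exterior domains are treated in \cite{A}, \cite{MS}. For the Euler equations we refer to \cite{Se}, \cite{ACEK}, \cite{CK}.

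For variable density, global regularity of viscous plane flows of finite energy goes back to Ladyzhenskaya and Solonnikov \cite{LS}. The works closest to ours are those of Danchin \cite{D10} and Danchin and Fanelli \cite{DF} on the Euler equations in Besov and H\"older spaces. They admit certain flows of infinite energy, and they admit densities without any decay. In all cases they impose an integrability condition on $u_0$, which places $\nabla p$ in a Lebesgue space of finite exponent. Theorem 1.1 shows that the decay can be moved from the velocity to the density, but cannot be removed from both.

We proceed as follows. In Section 2, we estimate the pressure in uniformly local spaces. This is a large-scale Lipschitz estimate in the spirit of \cite{AL}; see \cite{BLL} for coefficients with $L^q$-defects. In Section 3, we prove local solvability. As in \cite{AG}, \cite{A}, the solution is obtained as a limit of solutions with compactly supported data. In Section 4, we treat plane flows. We split the density into a small part and a compactly supported part, in the manner of Calder\'on \cite{Ca}, and apply the classical estimates \cite{LS} to a perturbation of finite energy. In Section 5, we prove non-existence. Appendix A contains two elementary lemmas on the data.

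\section{The pressure equation}

In this section, we estimate solutions of
\begin{equation*}
\D(a\nabla p)=\D(\D F+g)\quad\text{in }\R,\qquad\lambda^{-1}\leq a\leq\lambda,\tag{2.1}
\end{equation*}
where $(\D F)_j=\sum_i\partial_iF_{ij}$. The coefficient $a$ is close to $1$ only in the mean over large balls.

\subsection{Uniformly local estimates}
We write $\|\cdot\|_q$ for the norm of $L^q(\R)$ and set
\begin{gather*}
|f|_{q,r}=\sup_{x}\Big(\frac{1}{|B_r|}\int_{B_r(x)}|f|^q\dd y\Big)^{1/q},\\
[f]_R=\int_R^\infty|f|_{2,r}\frac{\dd r}{r},\qquad N(g)=|g|_{2,1}+\int_1^\infty|g|_{1,r}\frac{\dd r}{r}.
\end{gather*}
Covering by balls and Minkowski's inequality give, for $r\leq R$,
\begin{equation*}
\begin{gathered}
|f|_{q,R}\leq C|f|_{q,r}\leq C(R/r)^{n/q}|f|_{q,R},\\
|\nabla e^{s\Delta}f|_{q,r}\leq Cs^{-1/2}|f|_{q,r},\qquad\|\nabla^ke^{r^2\Delta}f\|_\infty\leq C_kr^{-k}|f|_{1,r}.
\end{gathered}\tag{2.2}
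\end{equation*}
The first line of (2.2) and the Cauchy-Schwarz inequality yield
\begin{equation*}
|f|_{2,R}\leq C[f]_R,\qquad N(g)\leq C[g]_1,\qquad N(bf)\leq C(\|b\|_\infty+[b]_1)|f|_{2,1}.\tag{2.3}
\end{equation*}

\begin{thm}
There exist $\delta,C>0$, depending only on $n$ and $\lambda$, with the following property. Assume that $[a-1]_L\leq\delta$ for some $L\geq1$. Let $p$ satisfy (2.1), (1.2) and $|\nabla p|_{2,1}<\infty$. Then
\begin{equation*}
|\nabla p|_{2,1}\leq CL^{n/2}M,\qquad M=|F|_{2,1}+|\D F|_{2,1}+N(g).
\end{equation*}
\end{thm}

We first bound the low frequencies.

\begin{prop}
Let $p$ satisfy (2.1), (1.2) and $|\nabla p|_{2,1}<\infty$. For $R\geq1$,
\begin{equation*}
\|e^{R^2\Delta}\nabla p\|_\infty\leq C\Big(\frac{|F|_{2,1}}{R}+\int_R^\infty|g|_{1,r}\frac{\dd r}{r}+[a-1]_R|\nabla p|_{2,R}\Big).\tag{2.4}
\end{equation*}
\end{prop}

\begin{proof}
We write (2.1) as $\Delta p=\D h$ with $h=\D F+g-(a-1)\nabla p$. By (1.2),
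\begin{equation*}
e^{R^2\Delta}\nabla p=-\int_R^\infty\nabla\D e^{r^2\Delta}h\ 2r\dd r.
\end{equation*}
By (2.2), the integrand is at most
\begin{equation*}
C\big(r^{-2}|F|_{2,1}+r^{-1}|g|_{1,r}+r^{-1}|a-1|_{2,r}|\nabla p|_{2,R}\big).
\end{equation*}
We integrate in $r$ and obtain (2.4).
\end{proof}

\begin{proof}[Proof of Theorem 2.1]
We set $E=|\nabla p|_{2,L}$, which is finite. By (2.4), $\|\nabla e^{L^2\Delta}p\|_\infty\leq C(M+\delta E)$. Since $|a-1|_{2,L}\leq C\delta$ by (2.3), we have $|h|_{1,L}\leq C(M+\delta E)$. Hence
\begin{equation*}
|p-e^{L^2\Delta}p|_{1,L}\leq\int_0^{L^2}|\D e^{s\Delta}h|_{1,L}\dd s\leq CL(M+\delta E).
\end{equation*}
Let $B$ be a ball of radius $2L$, and let $(\cdot)_B$ denote the mean over $B$. The two bounds imply that $v=p-(p)_B$ satisfies $(|v|)_B\leq CL(M+\delta E)$. Caccioppoli's inequality for (2.1) and interpolation give, for every $\eta>0$,
\begin{align*}
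(|\nabla p|^2)_{B/2}^{1/2}&\leq CL^{-1}(v^2)_B^{1/2}+CM,\\
(v^2)_B^{1/2}&\leq\eta L(|\nabla p|^2)_B^{1/2}+C_\eta(|v|)_B.
\end{align*}
Taking the supremum over $B$, we obtain $E\leq C\eta E+C_\eta'(M+\delta E)$. We choose first $\eta$ and then $\delta$ small, so that $E\leq CM$. Finally, $|\nabla p|_{2,1}\leq L^{n/2}E$.
\end{proof}

\subsection{Higher derivatives}
We treat two norms at once. We set
\begin{equation*}
\|f\|_{(k)}=\sup_z\Big(\sum_{|\alpha|\leq k}\|\psi_z\partial^\alpha f\|_2^2\Big)^{1/2},
\end{equation*}
where either $\psi_z(x)=\exp(-\sqrt{1+|x-z|^2})$ or $\psi_z\equiv1$. The first choice gives a norm of the uniformly local space $H^k_{\rm ul}$, and $\|\cdot\|_{(0)}$ is then equivalent to $|\cdot|_{2,1}$. The second gives the norm of $H^k$. In both cases $|\nabla\psi_z|\leq\psi_z$, and Moser's inequality holds (for $H^k_{\rm ul}$, by applying it on unit balls):
\begin{equation*}
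\|\partial^\alpha f\,\partial^\beta g\|_{(0)}\leq C\big(\|f\|_\infty\|g\|_{(k)}+\|g\|_\infty\|f\|_{(k)}\big),\qquad|\alpha|+|\beta|\leq k.\tag{2.5}
\end{equation*}

\begin{prop}
Let $a,\nabla p\in C_b^\infty$, $\lambda^{-1}\leq a\leq\lambda$ and $\ell=\D(a\nabla p)$. For $k\geq1$,
\begin{align*}
\|\nabla p\|_\infty&\leq C\big(|\nabla p|_{2,1}+|\ell|_{2n,1}\big),\tag{2.6}\\
\|\nabla p\|_{(k)}&\leq C\big(\|\nabla p\|_{(0)}+\|\ell\|_{(k-1)}+\|\nabla p\|_\infty\|\nabla a\|_{(k-1)}\big),\tag{2.7}
\end{align*}
where $C$ depends only on $n$, $k$, $\lambda$ and $\|\nabla a\|_\infty$.
\end{prop}

\begin{proof}
We subtract from $p$ its mean on a unit ball. Local boundedness and the interior $W^{2,2n}$-estimate \cite[Theorems 8.17 and 9.11]{GT} then give (2.6). For $|\alpha|=k$, we have
\begin{equation*}
\D(a\nabla\partial^\alpha p)=\partial^\alpha\ell-\D([\partial^\alpha,a]\nabla p).
\end{equation*}
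Caccioppoli's inequality and (2.5), applied to $\nabla a$ and $\nabla p$, yield
\begin{equation*}
\|\nabla\partial^\alpha p\|_{(0)}\leq C\big(\|\nabla p\|_{(k-1)}+\|\ell\|_{(k-1)}+\|\nabla p\|_\infty\|\nabla a\|_{(k-1)}\big).
\end{equation*}
Induction on $k$ gives (2.7).
\end{proof}

\section{Local solvability}

We now prove a more general form of Theorem 1.1 (i).

\begin{thm}
Let $n\geq2$ and $\nu\geq0$. Every datum satisfying
\begin{equation*}
\big[\,|\rho_0-1|+|\nabla\rho_0|\,\big]_1<\infty\tag{3.1}
\end{equation*}
has a unique regular solution on some interval $[0,T]$, $T>0$.
\end{thm}

We use the unknown $a=1/\rho$, so that
\begin{equation*}
\partial_ta+u\cdot\nabla a=0,\qquad\partial_tu+u\cdot\nabla u=a(\nu\Delta u-\nabla p).\tag{3.2}
\end{equation*}
The matrix $W(u)=(\partial_ju_i-\partial_iu_j)_{ij}$ is antisymmetric. Thus $\D\D(aW(u))=0$, which means that $\D(a\Delta u)=-\D(W(u)\nabla a)$ for solenoidal $u$. The pressure therefore satisfies
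\begin{equation*}
\begin{gathered}
\D(a\nabla p)=\D f=\nu\nabla a\cdot\Delta u-\sum_{i,j}\partial_iu_j\partial_ju_i,\\
f=-\D(u\otimes u)-\nu W(u)\nabla a.
\end{gathered}\tag{3.3}
\end{equation*}

We fix $\lambda\geq1$, numbers $A_k$, and a bounded function $b\geq0$ with $[b]_1<\infty$. Let $\mathcal{D}$ be the set of data $(a_0,u_0)$ such that
\begin{equation*}
\lambda^{-1}\leq a_0\leq\lambda,\qquad|a_0-1|+|\nabla a_0|\leq b,\qquad\|(a_0,u_0)\|_{W^{k,\infty}}\leq A_k\quad(k\geq0).
\end{equation*}
In Sections 3 and 4, constants may depend on $n$, $\nu$, $\mathcal{D}$ and an upper bound for $T$.

\subsection{A priori estimates}

\begin{prop}
Let $(a,u,p)$ be a regular solution with datum in $\mathcal{D}$ such that
\begin{equation*}
\sup_{0\leq t\leq T}\|u\|_\infty+\int_0^T\|\nabla u\|_\infty\dd t\leq K.\tag{3.4}
\end{equation*}
Then, for a.e. $t$ and all $R\geq1$, with $C=C(K)$,
\begin{align*}
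\|\nabla a\|_\infty&\leq C,\qquad\big[\,|a-1|+|\nabla a|\,\big]_R\leq C[b]_R,\tag{3.5}\\
|\nabla p|_{2,1}&\leq C(|u|_{2,1}+|\nabla u|_{2,1}),\tag{3.6}\\
\|e^{R^2\Delta}\nabla p\|_\infty&\leq C(R^{-1}+[b]_R)(|u|_{2,1}+|\nabla u|_{2,1}),\tag{3.7}\\
\|\nabla p\|_\infty&\leq C\big(1+|\nabla u|_{4n,1}^2+|\nabla^2u|_{2n,1}\big).\tag{3.8}
\end{align*}
\end{prop}

\begin{proof}
The flow $X$ of $u$ between any two times preserves measure and moves points by at most $KT$. The image of a ball of radius $r\geq1$ is thus covered by a bounded number of balls of radius $r$, and
\begin{equation*}
|h\circ X|_{q,r}\leq C|h|_{q,r},\qquad r\geq1.\tag{3.9}
\end{equation*}
Since $a$ is transported and $|\nabla X|\leq e^K$, (3.5) follows. As $[b]_L\to0$ for $L\to\infty$, Theorem 2.1 applies to $a(t)$ with one $L=L(K)$ for all $t$. We take $F=-u\otimes u$ and $g=-\nu W(u)\nabla a$, and note that $|g|_{1,r}\leq C|\nabla a|_{2,r}|\nabla u|_{2,1}$ for $r\geq1$. Now (3.6), (3.7) and (3.8) follow from Theorem 2.1, (2.4) and (2.6), respectively.
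\end{proof}

We recall the local theory in $H^\infty=\bigcap_sH^s(\R)$ from \cite{D06}; see also \cite{D10} for $\nu=0$.

\begin{prop}
Let $\nu\geq0$. For a datum with $a_0-1,u_0\in H^\infty$, there is a unique maximal solution with $a-1,u,\nabla p\in C([0,T^*);H^\infty)$. If $T^*<\infty$, then $\|(a-1,u)\|_{H^s}$ is unbounded on $[0,T^*)$ for some $s$.
\end{prop}

We call these \emph{decaying solutions}. By (3.2) and (3.3), they are smooth in time with values in $H^\infty$. They are regular on $[0,T]$ for $T<T^*$. We set
\begin{equation*}
E_s=\|(a-1,u)\|_{(s)},\qquad\Lambda=1+\|\nabla u\|_\infty+\|\nabla p\|_\infty.
\end{equation*}

\begin{prop}
Let a decaying solution with datum in $\mathcal{D}$ satisfy (3.4). For each integer $s\geq2$, both in $H^s_{\rm ul}$ and in $H^s$,
\begin{equation*}
E_s(t)\leq E_s(0)\exp\Big(C(K,s)\int_0^t\Lambda^2\dd t'\Big),\qquad t\leq T.
\end{equation*}
\end{prop}

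\begin{proof}
We have $\|\nabla p\|_{(0)}\leq CE_s$. In $H^s_{\rm ul}$ this is (3.6), and in $H^s$ it follows from $\|\nabla p\|_2\leq\lambda\|f\|_2$. We set $k=s$ if $\nu=0$ and $k=s-1$ if $\nu>0$. By (3.3) and (2.5), $\|\D f\|_{(k-1)}\leq C\Lambda E_s$. Here we use the formula for $\D f$ if $\nu=0$ and the formula for $f$ if $\nu>0$. Hence (2.7) and (2.5) give
\begin{equation*}
\|a\nabla p\|_{(k)}+\|\nabla a\cdot\nabla u\|_{(s-1)}\leq C\Lambda E_s.
\end{equation*}
For $|\alpha|\leq s$, the commutators $[\partial^\alpha,u\cdot\nabla]u$, $[\partial^\alpha,u\cdot\nabla]a$ and $[\partial^\alpha,a]\nabla u$ are bounded by $C\Lambda E_s$ in $\|\cdot\|_{(0)}$, again by (2.5). Since $a\Delta u=\D(a\nabla u)-\nabla a\cdot\nabla u$, we obtain
\begin{align*}
(\partial_t+u\cdot\nabla)\partial^\alpha u-\nu\D(a\nabla\partial^\alpha u)&=h_0+\nu\D h_1,\\
(\partial_t+u\cdot\nabla)\partial^\alpha(a-1)&=h_2,
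\end{align*}
with $\|h_i\|_{(0)}\leq C\Lambda E_s$. For $\nu>0$ and $\alpha\neq0$, the terms $\partial^\alpha(a\nabla p)$ and $\nu\partial^\alpha(\nabla a\cdot\nabla u)$ are included in $\nu\D h_1$. We multiply the equations by $\psi_z^2\partial^\alpha u$ and $\psi_z^2\partial^\alpha(a-1)$ and integrate by parts. The viscous term absorbs the terms containing $\nabla\partial^\alpha u$, and
\begin{equation*}
\frac{\mathrm{d}}{\mathrm{d}t}\|\psi_z\partial^\alpha(a-1,u)\|_2^2\leq C\Lambda^2E_s^2.
\end{equation*}
We sum over $\alpha$, integrate in time, take the supremum in $z$, and apply Gronwall's inequality.
\end{proof}

\subsection{Stability}

\begin{prop}
Let $(a_i,u_i,p_i)$, $i=1,2$, be regular solutions on $[0,T]$ with data in $\mathcal{D}$. Assume that $u_1(0)=u_2(0)$ and $\|u_i\|_{W^{2,\infty}}\leq K$ on $[0,T]$. Then
\begin{equation*}
|u_1-u_2|_{2,1}+N(a_1-a_2)\leq C(K)N\big(a_1(0)-a_2(0)\big)\quad\text{on }[0,T].
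\end{equation*}
\end{prop}

\begin{proof}
We set $v=u_1-u_2$, $d=a_1-a_2$, $q=p_1-p_2$ and
\begin{equation*}
Y=|v|_{2,1}+\nu|\nabla v|_{2,1}+N(d).
\end{equation*}
By (3.5) and (2.3), $Y$ is bounded. By (3.8), $S=\nu\Delta u_2-\nabla p_2$ satisfies $|S|\leq C$. The differences solve
\begin{align*}
(\partial_t+u_1\cdot\nabla)d&=-v\cdot\nabla a_2,\\
(\partial_t+u_1\cdot\nabla-\nu a_1\Delta)v&=h:=-v\cdot\nabla u_2+dS-a_1\nabla q.
\end{align*}
Since $\D(u_1\cdot\nabla v)=\D(v\cdot\nabla u_1)$, the function $q$ solves (2.1) with the coefficient $a_1$ and
\begin{equation*}
F=-v\otimes(u_1+u_2),\qquad g=dS-\nu W(v)\nabla a_1.
\end{equation*}
Note that $\D F=-v\cdot\nabla(u_1+u_2)$ contains no derivative of $v$. Theorem 2.1 and (2.3) imply $|\nabla q|_{2,1}\leq CY$, and so $|h|_{2,1}\leq CY$.

We integrate the first equation along the flow. By (3.9), (2.3) and (3.5),
\begin{equation*}
N(d(t))\leq CN(d(0))+C\int_0^t|v|_{2,1}\dd s.
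\end{equation*}
If $\nu=0$, we have $|v(t)|_{2,1}\leq C\int_0^t|h|_{2,1}\dd s$ in the same way. If $\nu>0$, the operator acting on $v$ is uniformly parabolic, and its coefficients are bounded and Lipschitz in $(x,t)$ with constants $C(K)$. Its fundamental solution and the gradient of the latter obey the Gaussian bounds of the heat kernel \cite[Chapter IV, \S13]{LSU}. Duhamel's formula gives
\begin{equation*}
|v(t)|_{2,1}+|\nabla v(t)|_{2,1}\leq C\int_0^t(t-s)^{-1/2}|h|_{2,1}\dd s.
\end{equation*}
In both cases $Y(t)\leq CN(d(0))+C\int_0^t(t-s)^{-1/2}Y(s)\dd s$, and the singular Gronwall inequality applies.
\end{proof}

\subsection{Passage to the limit}
Let $\chi\in C_c^\infty(B_2)$ satisfy $0\leq\chi\leq1$ and $\chi=1$ near $\overline{B_1}$. We set $\chi_m=\chi(\cdot/m)$.

\begin{proof}[Proof of Theorem 3.1]
We take $u_{0,m}$ from Lemma A.1 and set $a_{0,m}=1+\chi_m(a_0-1)$. By (3.1), we can choose $\mathcal{D}$, with $b=C(|a_0-1|+|\nabla a_0|)$, so that it contains $(a_0,u_0)$ and
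\begin{equation*}
(a_{0,m},u_{0,m}),\qquad(1,u_{0,m}),\qquad\big(1+(1-\chi_R)(a_{0,m}-1),u_{0,m}\big)\tag{3.10}
\end{equation*}
for all $m,R\geq1$. The last two are used in Section 4. Uniqueness follows from Proposition 3.5.

Let $(a_m,u_m,p_m)$ be the decaying solution for $(a_{0,m},u_{0,m})$. We fix an integer $s>n/2+2$. In $H^s_{\rm ul}$, we have $E_s(0)\leq A$ for some $A>0$ independent of $m$. As long as $t\leq1$ and $E_s\leq2A$, the Sobolev inequality and (3.8) give (3.4) and $\Lambda\leq C$, uniformly in $m$. Proposition 3.4 then gives $E_s(t)\leq Ae^{Ct}$. It also bounds every $H^k$-norm, so that the solution continues by Proposition 3.3. By continuity, there is $T>0$ such that all the solutions exist on $[0,T]$ and satisfy $E_s\leq2A$ there.

By Proposition 3.4, (2.7) and (3.2), the functions $a_m$, $u_m$, $\partial_ta_m$, $\partial_tu_m$ and $\nabla p_m$ are bounded in $L^\infty(0,T;W^{k,\infty})$ for every $k$. Along a subsequence, $(a_m,u_m)$ converges locally uniformly with all spatial derivatives, and $\nabla p_m$ converges weakly-star. The limit solves (1.1). It satisfies $\|e^{R^2\Delta}\nabla p\|_\infty\leq C(R^{-1}+[b]_R)$ for a.e. $t$ by (3.7), and this implies (1.2).
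\end{proof}

\section{Global solutions in the plane}

\begin{thm}
Let $n=2$ and $\nu>0$. If a datum satisfies (3.1) and $\rho_0\to1$ as $|x|\to\infty$, then its regular solution exists on $[0,T]$ for every $T>0$.
\end{thm}

We fix $T$ and work with the decaying solutions for the data (3.10). All constants are independent of $m$. We first solve the problem for the tail of the density. Let $(\bar a,U,P)$ be the solution for the third datum in (3.10). We set
\begin{equation*}
\bar\rho=1/\bar a,\qquad\dot U=\partial_tU+U\cdot\nabla U=\bar a(\nu\Delta U-\nabla P).
\end{equation*}

\begin{prop}
There exists $R$, independent of $m$, such that $(\bar a,U,P)$ exists on $[0,T]$ and
\begin{equation*}
\|(\bar\rho,U,\partial_tU,\dot U)\|_{W^{2,\infty}}+\|\partial_t\dot U\|_\infty\leq C\quad\text{on }[0,T].
\end{equation*}
\end{prop}

\begin{proof}
Let $V$ be the global Navier-Stokes flow of constant density with $V(0)=u_{0,m}$. By \cite{ST},
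\begin{equation*}
\|V(t)\|_\infty\leq C\|u_{0,m}\|_\infty\exp\big(Ct\|\operatorname{curl}u_{0,m}\|_\infty\big).
\end{equation*}
We differentiate Duhamel's formula once and twice and use $\|e^{t\Delta}\mathbb{P}\D F\|_\infty\leq Ct^{-1/2}\|F\|_\infty$. This gives $\|V\|_{W^{2,\infty}}\leq K_0$ on $[0,T]$.

Consider an interval $[0,T']\subset[0,T]$ on which $U$ exists and $\|U\|_{W^{2,\infty}}\leq K_0+1$. By (3.8) and Proposition 3.4, $\bar a$, $U$ and $V$ are bounded there in every $W^{k,\infty}$, independently of $R$ and $T'$. By Proposition 3.5 and (2.3),
\begin{equation*}
|U-V|_{2,1}\leq C\big[(a_0-1)1_{\{|x|\geq R\}}\big]_1.
\end{equation*}
Since $a_0\to1$ at infinity, the right-hand side tends to zero as $R\to\infty$ by dominated convergence. By interpolation, we can fix $R$ so that $\|U-V\|_{W^{2,\infty}}\leq1/2$. Continuity and Propositions 3.3 and 3.4 show that we may take $T'=T$. By (2.7) and (3.2), $\nabla P$, $\partial_t\bar a$, $\partial_tU$ and $\dot U$ are bounded in every $W^{k,\infty}$.

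To bound $\partial_t\dot U$, it suffices to bound $\nabla\partial_tP$. We differentiate
\begin{equation*}
\D(\bar a\nabla P)=\D\big(-\D(U\otimes U)+\nu(\bar a-1)\Delta U\big)
\end{equation*}
in time. Then $\partial_tP$ solves (2.1) with
\begin{equation*}
F=-\partial_t(U\otimes U),\qquad g=\partial_t\bar a\,(\nu\Delta U-\nabla P)+\nu(\bar a-1)\Delta\partial_tU.
\end{equation*}
Since $\partial_t\bar a=-U\cdot\nabla\bar a$, we have $|g|\leq C(|\bar a-1|+|\nabla\bar a|)$. Thus $N(g)\leq C$, and Theorem 2.1 and (2.6) give $\|\nabla\partial_tP\|_\infty\leq C$.
\end{proof}

We fix this $R$. Let $(\rho,u,p)$ be the solution for the first datum in (3.10). We set $w=u-U$, $\eta=\rho-\bar\rho$ and $q=p-P$. Then
\begin{equation*}
\begin{gathered}
\rho w_t-\nu\Delta w+\nabla q=-\rho Z-\eta\dot U,\qquad Z=u\cdot\nabla w+w\cdot\nabla U,\\
\eta_t=-\D(\eta u)-w\cdot\nabla\bar\rho.
\end{gathered}\tag{4.1}
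\end{equation*}
Moreover, $w(0)=0$, $|\eta|\leq\lambda$, and $\eta(0)$ is supported in $B_{2R}$.

\begin{prop}
On every interval $[0,T']\subset[0,T]$ on which $u$ exists,
\begin{equation*}
\sup_{0\leq t\leq T'}\|w\|_{H^2}+\int_0^{T'}\|\nabla^2w\|_4^2\dd t\leq C,
\end{equation*}
with $C$ independent of $T'$.
\end{prop}

\begin{proof}
We multiply (4.1) by $w$ and $\eta$ and use $\rho_t=-\D(\rho u)$ to get
\begin{equation*}
\frac{\mathrm{d}}{\mathrm{d}t}\big(\|\sqrt\rho w\|_2^2+\|\eta\|_2^2\big)+2\nu\|\nabla w\|_2^2\leq C\big(\|w\|_2^2+\|\eta\|_2^2\big).
\end{equation*}
Hence $w$ and $\eta$ are bounded in $L^\infty_tL^2$, and $\nabla w$ is bounded in $L^2_tL^2$. The Stokes estimate and Ladyzhenskaya's inequality give
\begin{align*}
\|\nabla^2w\|_r&\leq C\big(\|w_t\|_r+\|Z\|_r+1\big),\qquad r=2,4,\tag{4.2}\\
\|Z\|_2&\leq C\big(1+\|\nabla w\|_2+\|\nabla w\|_2\|\nabla^2w\|_2^{1/2}\big).
\end{align*}
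In particular, $\|\nabla^2w\|_2\leq C(1+\|w_t\|_2+\|\nabla w\|_2^2)$. We multiply (4.1) by $w_t$ and use these bounds to obtain
\begin{equation*}
\nu\frac{\mathrm{d}}{\mathrm{d}t}\|\nabla w\|_2^2+\frac12\|\sqrt\rho w_t\|_2^2\leq C\big(1+\|\nabla w\|_2^2\big)^2.
\end{equation*}
By Gronwall's inequality, $w$ is bounded in $L^\infty_tH^1$ and $y=1+\|w_t\|_2$ is bounded in $L^2_t$. By interpolation,
\begin{equation*}
\|w\|_{H^2}\leq Cy,\qquad\|u\|_\infty+\|\nabla w\|_4+\|Z\|_2\leq Cy^{1/2},\qquad\|\nabla Z\|_2\leq Cy^{3/2}.
\end{equation*}

We now differentiate (4.1) in time and multiply by $w_t$:
\begin{align*}
\frac12\frac{\mathrm{d}}{\mathrm{d}t}\|\sqrt\rho w_t\|_2^2+\nu\|\nabla w_t\|_2^2
={}&-\int\rho u\cdot\nabla\Big(\frac{|w_t|^2}{2}+Z\cdot w_t\Big)\dd x\\
&-\int\rho Z_t\cdot w_t\dd x-\int(\eta\dot U)_t\cdot w_t\dd x.
\end{align*}
Let $z=\|w_t\|_{H^1}$. The first integral is at most $C(y^{3/2}z+y^3)$ in absolute value. Since
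\begin{equation*}
Z_t=u\cdot\nabla w_t+(w_t+U_t)\cdot\nabla w+w_t\cdot\nabla U+w\cdot\nabla U_t
\end{equation*}
and $\|w_t\|_4^2\leq Cyz$, the second is at most $C(y^{3/2}z+y^2)$. In the third we insert the equation for $\eta_t$ and integrate by parts. By Proposition 4.2, it is at most $C(y^{1/2}z+y)$. Therefore
\begin{equation*}
\frac{\mathrm{d}}{\mathrm{d}t}\|\sqrt\rho w_t\|_2^2+\nu\|\nabla w_t\|_2^2\leq Cy^3.
\end{equation*}
At $t=0$, (4.1) reads $\rho w_t+\nabla q=-\eta\dot U$, so that $y(0)\leq C$. Since $y$ is bounded in $L^1_t$, Gronwall's inequality bounds $y$ in $L^\infty_t$ and $w_t$ in $L^2_tH^1$. Thus $w$ is bounded in $L^\infty_tH^2$ and $Z$ in $L^\infty_tL^4$. The remaining bound is (4.2) with $r=4$.
\end{proof}

\begin{proof}[Proof of Theorem 4.1]
By Propositions 4.2 and 4.3 and the Sobolev inequality, $\|u\|_\infty$ and $|\nabla u|_{8,1}$ are bounded in $L^\infty_t$, while $\|\nabla u\|_\infty$ and $|\nabla^2u|_{4,1}$ are bounded in $L^2_t$. Hence (3.4) holds, and $\Lambda$ is bounded in $L^2_t$ by (3.8). By Propositions 3.3 and 3.4, the solution exists on $[0,T]$ and is bounded in every $H^s_{\rm ul}$, uniformly in $m$. We let $m\to\infty$ as in the proof of Theorem 3.1.
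\end{proof}

\section{Non-existence}

In this section, we assume that (1.4) fails. Let $G_s$ be the heat kernel. We set
\begin{equation*}
\mathcal{L}=\Delta-\nabla\D,\qquad\mathcal{K}(x)=-\int_0^\infty\mathcal{L}(G_se_1)(x)\dd s=\frac{nx_1x-|x|^2e_1}{|S^{n-1}||x|^{n+2}},\quad x\neq0.
\end{equation*}
We take a non-zero $\zeta\in C_c^\infty(\{1<|x|<2,\ \mathcal{K}_1>0\})$ with $\zeta\geq0$. Since $\sum_j\omega(2^j)=\infty$, there are numbers $0<\omega_j\leq\omega(2^{j+1})$ with $\omega_j\to0$ and $\sum_j\omega_j=\infty$. With $\theta=\sin x_1\cos x_2$, we set
\begin{equation*}
u_0=\varepsilon(\sin x_2,\sin x_1,0,\dots,0),\qquad\rho_0=1+\varepsilon\theta\sum_{j\geq1}\omega_j\zeta(2^{-j}x).\tag{5.1}
\end{equation*}
For small $\varepsilon>0$, this is a datum satisfying (1.3), and it tends to $(1,0)$ in $C_b^\infty$ as $\varepsilon\to0$. We write $\overline{f}$ for the mean of a periodic function $f$ and observe that
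\begin{equation*}
u_0\cdot\nabla u_0=-\varepsilon^2\nabla(\cos x_1\cos x_2),\qquad\overline{\theta\,u_0\cdot\nabla u_0}=\frac{\varepsilon^2}{4}e_1,\qquad-\Delta\theta=2\theta.\tag{5.2}
\end{equation*}
The frequencies of $\theta$ are non-zero and differ from those of $u_0$.

\begin{thm}
Let $\nu\geq0$ and $T>0$. The datum (5.1) has no bounded weak solution on $(0,T)$.
\end{thm}

Suppose that $(\rho,u)$ is such a solution. We may assume that $T\leq1$. From now on, constants may depend on this solution and its datum. We set
\begin{equation*}
\sigma=\rho-1,\qquad\sigma_0=\rho_0-1,\qquad w=u-u_0,\qquad g=\sigma u-\sigma_0u_0,
\end{equation*}
and $\Omega_j=\{2^j<|x|<2^{j+1}\}$. By \cite{DL}, the continuity equation for a bounded solenoidal field in $L^1_tW^{1,1}_{\rm loc}$ has a unique bounded solution. It is thus the weak-star limit of the solutions for mollified fields. Hence $\rho(x,t)$ lies between the infimum and the supremum of $\rho_0$ on the ball of radius $t\sup|u|$ about $x$. For large $j$, therefore, $\sigma$ vanishes near $\partial\Omega_j$ and
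\begin{equation*}
|\sigma|+|g|\leq C\omega_j,\qquad|\sigma-\sigma_0|\leq Ct\omega_j\quad\text{in }\Omega_j.\tag{5.3}
\end{equation*}
We test the momentum equation with the solenoidal fields $\mathcal{L}\phi$. Since $\rho u-\rho_0u_0=w+g$ and $\mathcal{L}w=\Delta w$, we obtain for a.e. $t$, in the sense of tempered distributions,
\begin{equation*}
\Delta w=-\mathcal{L}(g+\D H-\nu\Delta J),\qquad H=\int_0^t\rho u\otimes u\dd s,\quad J=\int_0^tu\dd s.\tag{5.4}
\end{equation*}

\subsection{A consequence of boundedness}

\begin{prop}
For a.e. $t$ and all $R>1$,
\begin{equation*}
\Big|\int_{1<|x|<R}g\cdot\mathcal{K}\dd x\Big|\leq C.
\end{equation*}
\end{prop}

\begin{proof}
We test (5.4) with $\phi=\int_1^{R^2}G_se_1\dd s$. With $\varphi=-\mathcal{L}\phi$, we have
\begin{equation*}
\int w_1(G_{R^2}-G_1)\dd x=\int\big(g\cdot\varphi-H:\nabla\varphi-\nu J\cdot\Delta\varphi\big)\dd x.
\end{equation*}
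The left-hand side is at most $2\|w\|_\infty$ in absolute value. As in \cite[Proposition A.2]{A}, the derivatives of $\varphi$ are bounded in $L^1$:
\begin{equation*}
\|\nabla\varphi\|_1+\|\Delta\varphi\|_1\leq C\int_1^\infty s^{-3/2}\dd s.
\end{equation*}
Hence $|\int g\cdot\varphi\dd x|\leq C$. We compare $\varphi$ with $\mathcal{K}$ by means of $|\nabla^2G_s|\leq Cs^{-n/2-1}e^{-|x|^2/(8s)}$. We have $|\varphi|\leq C$ for $|x|<1$, and $|\varphi-\mathcal{K}|\leq C(e^{-c|x|^2}+R^{-n})$ for $1<|x|<R$. Moreover,
\begin{equation*}
\int_{|x|>R}|\varphi|\dd x\leq C\int_0^{R^2}e^{-cR^2/s}\frac{\dd s}{s}\leq C.
\end{equation*}
Thus $\|\varphi-\mathcal{K}1_{\{1<|x|<R\}}\|_1\leq C$. Since $g$ is bounded, the assertion holds.
\end{proof}

\subsection{The flow near infinity}
We show that, for a short time and far from the origin, $u$ is close to $u_0$ up to a slowly varying field. For $\tau\in(0,T)$, we decompose
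\begin{equation*}
u=u_0+v+r,\qquad v=e^{\Delta/\tau}w,\qquad|v|+|r|\leq C,\quad|\nabla v|\leq C\tau^{1/2}.\tag{5.5}
\end{equation*}
Constants are independent of $\tau$ and $j$. We write $o(1)$ for quantities that tend to zero as $j\to\infty$ for fixed $\tau$, uniformly for a.e. $t\in(0,\tau)$.

\begin{prop}
We have
\begin{equation*}
2^{-nj}\int_0^\tau\!\!\int_{\Omega_j}|r|\dd x\dd t\leq C\tau^{3/2}+o(1).\tag{5.6}
\end{equation*}
\end{prop}

\begin{proof}
We call a function \emph{negligible} if its norm in $L^2(B_1(z)\times(0,\tau))$ tends to zero as $|z|\to\infty$. It suffices to show that $r$ is $O(\tau^{1/2})$ up to a negligible function. We set
\begin{equation*}
\mathcal{P}=(1-e^{\Delta/\tau})\mathbb{P}=-\int_0^{1/\tau}\mathcal{L}e^{s\Delta}\dd s.
\end{equation*}
Then $r=\mathcal{P}w$, and the integral formula gives
\begin{equation*}
\|e^{s\Delta}\mathcal{P}\D F\|_\infty\leq Cs^{-1/2}\|F\|_\infty.\tag{5.7}
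\end{equation*}
The symbol of $\mathcal{P}$ belongs to $C_b^\infty$. A symbol in $W^{n,\infty}$ multiplies $H^{-n}$ into itself. The corresponding operator is therefore bounded on $L^2$ with the weight $(1+|x-z|^2)^{-n}$, uniformly in $z$. By (5.3), the norms of $\sigma u$, $\sigma_0u_0$ and $g$ in this weighted space tend to zero as $|z|\to\infty$, uniformly in time. So such operators map these three functions to negligible functions.

Let $\nu=0$. Since $\nabla u$ is bounded, $r-e^{\tau\Delta}r=O(\tau^{1/2})$. By (5.4),
\begin{equation*}
e^{\tau\Delta}r=-e^{\tau\Delta}\mathcal{P}g-e^{\tau\Delta}\mathcal{P}\D H.
\end{equation*}
The first term is negligible. The second is $O(\tau^{1/2})$ by (5.7) and $|H|\leq C\tau$.

Let $\nu>0$. The momentum equation gives
\begin{equation*}
(\partial_t-\nu\Delta)\mathcal{P}(\rho u)=-\mathcal{P}\D(\rho u\otimes u)-\nu\Delta\mathcal{P}(\sigma u).
\end{equation*}
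By Duhamel's formula for tempered distributions,
\begin{align*}
r={}&(e^{\nu t\Delta}-1)\mathcal{P}u_0-\int_0^te^{\nu(t-s)\Delta}\mathcal{P}\D(\rho u\otimes u)\dd s\\
&+e^{\nu t\Delta}\mathcal{P}(\sigma_0u_0)-\mathcal{P}(\sigma u)-\int_0^t\nu\Delta e^{\nu(t-s)\Delta}\mathcal{P}(\sigma u)\dd s.
\end{align*}
The first line is $O(\tau^{1/2})$ by (5.7), and the next two terms are negligible. In the last term we extend $\sigma u$ by zero outside $(0,\tau)$, multiply by $e^{-t}$, and take the Fourier transform in $t$ with dual variable $\mu$. The operator acting on $\mathcal{P}(\sigma u)$ has the symbol $\nu|\xi|^2/(1+i\mu+\nu|\xi|^2)$. This is bounded in $W^{n,\infty}$ with respect to $\xi$, uniformly in $\mu$. Hence the last term is negligible as well.
\end{proof}

\subsection{The contribution of one annulus}
We set $\kappa=\zeta\mathcal{K}$ and $\gamma=\frac{\varepsilon^2}{4}\int\kappa_1\dd x>0$.

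\begin{prop}
We have
\begin{equation*}
\int_0^\tau\!\!\int_{\Omega_j}g\cdot\mathcal{K}\dd x\dd t=\varepsilon\omega_j\Big(\frac{\gamma\tau^2}{2}+O(\tau^{5/2})+o(1)\Big).
\end{equation*}
\end{prop}

\begin{proof}
For a vector field $f$, we set $\langle f\rangle=2^{-nj}\int f(x)\cdot\kappa(2^{-j}x)\dd x$. Since $\mathcal{K}$ is homogeneous of degree $-n$,
\begin{equation*}
\int_{\Omega_j}\sigma_0f\cdot\mathcal{K}\dd x=\varepsilon\omega_j\langle\theta f\rangle.
\end{equation*}
If $f$ is a trigonometric polynomial and $h$ is a bounded Lipschitz function, integration by parts gives
\begin{equation*}
|\langle h(f-\overline{f})\rangle|\leq C_f\big(\|\nabla h\|_\infty+2^{-j}\|h\|_\infty\big).\tag{5.8}
\end{equation*}
Let $\mathcal{E}$ denote any quantity bounded by $C\tau^{3/2}+o(1)$. We split
\begin{equation*}
g=(\sigma-\sigma_0)(u_0+v)+\sigma_0w+(\sigma-\sigma_0)r.\tag{5.9}
\end{equation*}

For the first term, we fix $t\in(0,\tau)$ and set $\psi=(u_0+v(t))\cdot\mathcal{K}$. Since $\partial_t\sigma+\D(\sigma u)=0$ and $\sigma$ vanishes near $\partial\Omega_j$,
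\begin{equation*}
\int_{\Omega_j}(\sigma(t)-\sigma_0)\psi\dd x=\int_0^t\!\!\int_{\Omega_j}\sigma u\cdot\nabla\psi\dd x\dd s.
\end{equation*}
By (5.5), $u\cdot\nabla\psi=(u\cdot\nabla u_0)\cdot\mathcal{K}+2^{-nj}O(\tau^{1/2}+2^{-j})$ in $\Omega_j$. By (5.3), the right-hand side therefore equals
\begin{equation*}
\varepsilon\omega_j\Big(\int_0^t\langle\theta\,u(s)\cdot\nabla u_0\rangle\dd s+\mathcal{E}\Big).
\end{equation*}
We insert $u=u_0+v+r$. The contribution of $r$ is $\mathcal{E}$ by (5.6). The contribution of $v$ is $\mathcal{E}$ by (5.8), because $\overline{\theta\nabla u_0}=0$. The contribution of $u_0$ is $\gamma t+o(1)$ by (5.2) and (5.8). Hence
\begin{equation*}
\int_{\Omega_j}(\sigma-\sigma_0)(u_0+v)\cdot\mathcal{K}\dd x=\varepsilon\omega_j(\gamma t+\mathcal{E}).\tag{5.10}
\end{equation*}

For the second term, we test (5.4) with $2^{-nj}\theta(x)\kappa(2^{-j}x)$. The terms in which a derivative falls on $\kappa$ are $o(1)$. So are the terms containing $g$ or $\rho-1$, by (5.3). Since $-\Delta\theta=2\theta$, we obtain
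\begin{equation*}
2\langle\theta w\rangle=-\int_0^t\langle Q\rangle\dd s+o(1),\qquad Q_i=u\otimes u:\nabla\Phi^i+\nu u\cdot\Delta\Phi^i,
\end{equation*}
where $\Phi^i=\mathcal{L}(\theta e_i)$. The field $\Phi^i$ is solenoidal and has only the frequencies of $\theta$. We insert $u=u_0+v+r$ again. The terms containing $r$ contribute $\mathcal{E}$. Each of the others is a trigonometric polynomial multiplied by $1$, $v_k$ or $v_kv_l$. All these polynomials have mean zero. For $u_0\otimes u_0:\nabla\Phi^i$, this holds because $u_0\cdot\nabla u_0$ is the gradient of a periodic function. For the rest, it holds because the frequencies of $\Phi^i$ are non-zero and differ from those of $u_0$. By (5.8) and (5.5), $\langle\theta w\rangle=\mathcal{E}$, that is,
\begin{equation*}
\int_{\Omega_j}\sigma_0w\cdot\mathcal{K}\dd x=\varepsilon\omega_j\mathcal{E}.\tag{5.11}
\end{equation*}

For the third term, (5.3) and (5.6) give
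\begin{equation*}
\int_0^\tau\!\!\int_{\Omega_j}|(\sigma-\sigma_0)r\cdot\mathcal{K}|\dd x\dd t\leq\omega_j\big(C\tau^{5/2}+o(1)\big).
\end{equation*}
We integrate (5.10) and (5.11) over $(0,\tau)$ and add the three contributions.
\end{proof}

\begin{proof}[Proof of Theorem 5.1]
By Proposition 5.4, we can fix a small $\tau$ such that
\begin{equation*}
\int_0^\tau\!\!\int_{\Omega_j}g\cdot\mathcal{K}\dd x\dd t\geq\frac{\varepsilon\gamma\tau^2}{4}\,\omega_j
\end{equation*}
for all large $j$. The sum over $j$ diverges. By Proposition 5.2, its partial sums are bounded. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
By Lemma A.2, (1.3) and (1.4) imply (3.1). They also imply that $\rho_0\to1$ at infinity. Thus (i) and (ii) follow from Theorems 3.1 and 4.1, and (iii) follows from Theorem 5.1.
\end{proof}

\appendix

\section{Two lemmas on the data}

The first lemma is a smooth version of the approximation in \cite[Lemma 5.1]{AG}.

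\begin{lem}
Let $u_0\in C_b^\infty$ be solenoidal. There are solenoidal fields $u_{0,m}\in C_c^\infty(\R)$, $m\geq1$, such that $u_{0,m}=u_0$ in $B_m$ and $\|u_{0,m}\|_{W^{k,\infty}}\leq C_k\|u_0\|_{W^{k,\infty}}$ for all $k$.
\end{lem}

\begin{proof}
Let $\mathcal{B}$ be the Bogovski\u{\i} operator of the annulus $\{1<|y|<2\}$. On functions of mean zero, it is a right inverse of the divergence, preserves $C_c^\infty$, and is bounded from $W_0^{k,2n}$ to $W_0^{k+1,2n}$ \cite[Theorem III.3.3]{Ga}. We set
\begin{equation*}
v(y)=u_0(my),\qquad\tilde v=\chi v-\mathcal{B}(v\cdot\nabla\chi),\qquad u_{0,m}(x)=\tilde v(x/m).
\end{equation*}
The function $v\cdot\nabla\chi=\D(\chi v)$ has mean zero and is supported in the annulus. Thus $\tilde v$ is solenoidal and equals $v$ in $B_1$. By the Sobolev inequality,
\begin{equation*}
\|\nabla^k\tilde v\|_\infty\leq C_k\|v\|_{W^{k,\infty}}\leq C_km^k\|u_0\|_{W^{k,\infty}}.
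\end{equation*}
Rescaling removes the factor $m^k$.
\end{proof}

\begin{lem}
If $|f(x)|\leq\omega(|x|)$ and (1.4) holds, then $[f]_1<\infty$.
\end{lem}

\begin{proof}
Since $\omega$ is non-increasing, the integral of $\omega(|x|)^2$ over a ball of given radius is largest when the ball is centered at the origin. We decompose this ball into dyadic annuli and find
\begin{equation*}
|f|_{2,2^j}\leq C\Big(2^{-nj/2}\omega(0)+\sum_{i=0}^{j}2^{n(i-j)/2}\omega(2^i)\Big).
\end{equation*}
By (2.2), $[f]_1\leq C\sum_{j\geq0}|f|_{2,2^j}\leq C\big(\omega(0)+\sum_{i\geq0}\omega(2^i)\big)$, which is finite by (1.4).
\end{proof}

\end{document}
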